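\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\p}{\partial}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title{\bf A short proof of rigidity for local holomorphic maps preserving invariant $(p,p)$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small Let $D$ be an irreducible bounded symmetric domain of dimension at least two. We give a short proof of Yuan's rigidity theorems for local holomorphic maps preserving invariant $(p,p)$-forms, from a ball into a product of balls and from $D$ into a product of copies of $D$. The proof compares poles on the Zariski closure of the $1$-jet of the map. It uses neither the algebraicity of the map nor any extension or rigidity theorem for CR maps, and it works for every $p$ in every rank. The modularity of algebraic correspondences preserving these forms follows.}
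\end{abstract}

\section{Introduction}

Maps preserving invariant $(p,p)$-forms have their origin in the work of Clozel-Ullmo \cite{CU} on correspondences commuting with Hecke correspondences. If a correspondence on a quotient of a bounded symmetric domain $D$ preserves the invariant metric or volume form, then its local branches form a holomorphic map into $D\times\cdots\times D$ with the same property, up to a constant. The correspondence is modular once the branches are known to be automorphisms.

\medskip

For isometries from a ball of dimension at least two into a product of balls, total geodesy was obtained in increasing generality by Mok \cite{Mo1}, Ng \cite{Ng}, and Yuan and Y.~Zhang \cite{YZ1}. For volume forms it is due to Mok-Ng \cite{MN}. Mok \cite{Mo2} asked about the intermediate powers $\omega^p$ of the K\"ahler form. Yuan \cite{Y1} answered the question for balls, and in higher rank for $p$ larger than the null dimension $\mathcal N_D$. The remaining values of $p$ have since been settled too, according to \cite[Section 5]{Y2}, in a paper that we have not consulted. What we offer here is a new proof.

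\medskip

The argument of \cite{Y1} has two stages. First, Huang's theorem \cite{Hu1} is applied to sphere bundles in $\wedge^pT$ to show that the map is algebraic. The map is then continued to the boundary. For balls one concludes with the extension theorems of Forstneri\v c \cite{Fo} and Cima-Suffridge \cite{CS}, Huang's normal form and linearity criterion \cite{Hu2}, and the results of \cite{YZ1}. In higher rank one uses the Alexander type theorem of \cite{MN}.

For $p=1$, Yuan and X.~Zhang \cite{YZ2} and Xiao \cite{Xi} recently replaced the second stage by algebraic geometry, and their papers are the closest to this one. They prove algebraicity, show that the polarized generic norm of the source has an irreducible zero set on the resulting finite covers, take logarithmic residues, and apply Rosenlicht's theorem on units. Xiao treats sources of any rank, and proves algebraicity on the Zariski closure of the graph. The use of Zariski closure, irreducibility and units below should be credited to these papers. Both start from an identity between K\"ahler potentials, which is not available when $p>1$.

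\medskip

We dispense with the first stage altogether. Irreducibility survives every dominant base change, finite or not, so one can work on the Zariski closure of the $1$-jet of the map without knowing its dimension. In the equidimensional case this applies to the generic norms of the targets as well, and the theorem follows by matching one pole. For balls, a coefficient of the pole of order $p+1$ takes the place of the residue. It shows that the conformal constant equals the number of factors, and a Laplacian computed at a single point then forces every factor to be isometric. The pole computation extends a comparison of growth rates at the sphere made in \cite{Y1}. The Laplacian computation is the one behind the Schwarz lemma for volume forms \cite{Ch}, and polarization goes back to Calabi \cite{Ca}.

\section{Background and main theorems}

Let $D\subset\CC^n$ be an irreducible bounded symmetric domain in its Harish-Chandra realization. Its generic norm $h_D(z,\bar w)$ is a polynomial with $h_D(0,\bar w)=1$, and the Bergman kernel is a constant multiple of $h_D^{-\kappa}$ for a positive integer $\kappa$ (see \cite{Lo}). Put
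$$\omega_D=-\sqrt{-1}\,\p\bar\p\log h_D(z,\bar z).$$
For the unit ball, $h_{\BB^n}=1-\langle z,w\rangle$. Since an invariant volume form is unique up to a constant,
\begin{equation}\label{KE}
\det\big(-\p_a\bar\p_b\log h_D\big)=c\,h_D^{-\kappa},\qquad c>0.
\end{equation}

Throughout, $n\ge2$, $1\le p\le n$, $\lambda>0$, and $U\subset D$ is a nonempty connected open set. We consider holomorphic maps $F_j:U\to\Omega_j\subset\CC^{N_j}$, $1\le j\le m$, into irreducible bounded symmetric domains, such that
\begin{equation}\label{preserving}
\lambda\,\omega_D^p=\sum_{j=1}^mF_j^*(\omega_{\Omega_j}^p).
\end{equation}

\begin{theorem}\label{main1}
Let $D=\BB^n$ and $\Omega_j=\BB^{N_j}$. If (\ref{preserving}) holds and every $F_j$ has rank at least $p$ somewhere, then $\lambda=m$ and every $F_j$ is the restriction of a totally geodesic holomorphic isometric embedding $\BB^n\to\BB^{N_j}$.
\end{theorem}

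\begin{theorem}\label{main2}
Let $\Omega_1=\cdots=\Omega_m=D$. If (\ref{preserving}) holds and every $F_j$ has rank $n$ somewhere, then $\lambda=m$ and every $F_j$ is the restriction of an automorphism of $D$.
\end{theorem}

These are Theorems 2.1 and 2.2 of \cite{Y1}, the second without the hypothesis $p>\mathcal N_D$.

\medskip

Let $S=D/\Gamma$ for a torsion free lattice $\Gamma\subset\Aut(D)$. An algebraic correspondence is an irreducible subvariety $Y\subset S\times S$ whose projections $\pi_1,\pi_2$ are finite and surjective, of degrees $d_1,d_2$. It preserves $\omega_D^p$ if the local branches $\theta_j$ of $\pi_1\circ\pi_2^{-1}$ near a general point satisfy $\sum_{j=1}^{d_2}\theta_j^*\omega_D^p=d_1\omega_D^p$. It is modular if it is the image of the graph of an automorphism of $D$ commensurating $\Gamma$. The deduction of \cite{CU} now gives Theorem 2.3 of \cite{Y1}, again for all $p$.

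\begin{theorem}\label{main3}
An algebraic correspondence preserving $\omega_D^p$ is modular.
\end{theorem}

\begin{proof}
By Theorem \ref{main2}, $\theta_1$ lifts to some $g\in\Aut(D)$. By the identity theorem, $Y$ contains $(\Gamma g\gamma z,\Gamma z)$ for all $z\in D$ and $\gamma\in\Gamma$. For $z$ outside countably many proper analytic subsets, distinct cosets $\Gamma g\gamma$ give distinct points of one fiber of $\pi_2$. Hence $\Gamma\cap g^{-1}\Gamma g$ has finite index in $\Gamma$. Using $\pi_1$, so does $\Gamma\cap g\Gamma g^{-1}$. Thus $g$ commensurates $\Gamma$. The image of its graph is then a closed $n$-dimensional subvariety of $Y$, and so equals $Y$.
\end{proof}

We now list the ingredients of the proofs. The word ``general'' refers to a nonempty Zariski open set.

The first is the standard description of $h_D$ on the compact dual $M\supset\CC^n$ of $D$ (see \cite{Lo}). The projective manifold $M$ is homogeneous under a connected complex algebraic group $G$. The Schubert divisor $Q=M\setminus\CC^n$ is a hyperplane section in the minimal equivariant embedding of $M$, and like every Schubert variety it is normal \cite{RR}. As a rational function on $M$,
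\begin{equation}\label{schubert}
\dv h_D(\cdot,\bar w)=u_wQ-Q,
\end{equation}
where $\bar w\mapsto u_w$ parametrizes the unipotent radical $N^-$ of the parabolic subgroup opposite to the stabilizer $P^+$ of $Q$. As $N^-P^+$ is Zariski open in $G$, a general $w$ gives a general translate of $Q$. For the ball, $M=\PP^n$, and all this says that $\langle z,w\rangle=1$ is a general hyperplane.

The second consists of two forms of Bertini's theorem.

\begin{theorem}\label{bertini}
Let $\widehat V$ be a connected complex projective manifold.

{\rm(a)} {\rm(\cite[Theorem 3.3.3]{La})} If a morphism $\widehat V\to\PP^r$ has image of dimension at least two, then the preimage of every hyperplane is connected.

{\rm(b)} {\rm(Kleiman \cite{Kl})} Let $\phi:\widehat V\to M$ be a morphism and $T\subset M$ a smooth locally closed subvariety of pure codimension $k$. For general $g\in G$, the scheme $\phi^{-1}(gT)$ is empty, or smooth of pure codimension $k$.
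\end{theorem}

The third is needed only for Theorem \ref{main2}.

\begin{theorem}\label{units}{\rm(Rosenlicht, see \cite[Proposition 1.1]{KKV})}
A nowhere vanishing regular function on a product of two irreducible complex varieties is a product of regular functions on the two factors.
\end{theorem}

\section{Algebraic extension of the identity}

Assume (\ref{preserving}), and put $\Omega_0=D$ and $F_0(z)=z$. Let $W$ be the Zariski closure, in affine space, of the image of
$$s=(F_0,F_1,\ldots,F_m,dF_1,\ldots,dF_m).$$
Since $U$ is connected, $W$ is irreducible. Composition with $s$ identifies its function field with the field $K$ of meromorphic functions on $U$ generated over $\CC$ by the components of $s$.

Let $K_0\subset K$ be generated by the components of $F_0,\ldots,F_m$. Each $\p_a=\p/\p z_a$ is a derivation $K_0\to K$. In characteristic zero it extends to a derivation $X_a$ of $K$, that is, to a rational vector field on $W$. Any extensions will do; they need not commute. Let $V\subset W$ be a nonempty smooth affine Zariski open set on which $X_1,\ldots,X_n$ are regular. Then $U'=s^{-1}(V)$ is connected and dense in $U$. The coordinate projections $f_j:V\to\CC^{N_j}$, with $N_0=n$, satisfy
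\begin{equation}\label{jet}
f_j\circ s=F_j,\qquad (X_af_j)\circ s=\p_aF_j\qquad\text{on }U',\quad 0\le j\le m.
\end{equation}

Let $\overline V$ be the conjugate variety: it has the same points as $V$, and its regular functions are the conjugates of those on $V$. On $V\times\overline V$, with points $(x,y)$, let $X_a$ act in $x$ and $\overline X_b$ in $y$. Define
$$h_j(x,y)=h_{\Omega_j}\big(f_j(x),\overline{f_j(y)}\big),\qquad H(h)=\big(-X_a\overline X_b\log h\big)_{1\le a,b\le n}.$$
The functions $h_j$ are regular and not identically zero. The entries of $H(h_j)$ are rational, and regular where $h_j\neq0$. Write $\wedge^pH$ for the matrix of $p\times p$ minors of $H$.

\begin{lemma}\label{identity}
On $V\times\overline V$ one has $\ \lambda\wedge^pH(h_0)=\sum_{j=1}^m\wedge^pH(h_j)$.
\end{lemma}

\begin{proof}
By (\ref{jet}) and the chain rule, the value of $H(h_j)$ at $(s(z),s(z))$ is the coefficient matrix of $F_j^*\omega_{\Omega_j}$ at $z$. So at these points the assertion is (\ref{preserving}). Multiply an entry of the difference of the two sides by $(h_0\cdots h_m)^{2p}$. The result is a regular function $\sum_ia_i(x)\overline{b_i(y)}$, where we may take the $b_i$ linearly independent over $\CC$. It vanishes at all $(s(z),s(z))$, hence by polarization at all $(s(z),s(w))$ with $z,w\in U'$. The functions $b_i\circ s$ are linearly independent. Therefore $a_i\circ s=0$, and so $a_i=0$.
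\end{proof}

The next lemma is where $n\ge2$ enters. For finite covers, see \cite{YZ2} in the case of the ball and \cite{Xi} in general. Related Bertini theorems on homogeneous spaces are proved in \cite{Pe}.

\begin{lemma}\label{prime}
If $f:V\to\CC^n$ is a dominant morphism, then the divisor of $h(x,y)=h_D(f(x),\overline{f(y)})$ on $V\times\overline V$ is prime: it consists of one irreducible hypersurface, with multiplicity one.
\end{lemma}

\begin{proof}
By resolution of singularities, $f$ extends to a surjective morphism $\phi:\widehat V\to M$ on a smooth projective compactification of $V$. Let $E=\phi^*(gQ)$ with $g$ general. Since $Q$ is normal, its singular locus has codimension at least three in $M$. Apply Theorem \ref{bertini}(b) to the smooth locus of $Q$ and to smooth strata of its singular locus. It shows that $E$ is smooth outside a set of codimension at least three in $\widehat V$. Hence $E$ is reduced. Its components are disjoint, because two that met would do so in codimension two. By Theorem \ref{bertini}(a), $E$ is connected, so it is prime. Moreover $E$ meets $V$, since a general $gQ$ contains the image of no component of $\widehat V\setminus V$.

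By (\ref{schubert}) and the dominance of $f$, the divisor of $h(\cdot,y)$ on $V$ is therefore prime for general $y$. For no $y$ does $h(\cdot,y)$ vanish identically, as $f$ is dominant and $h_D(0,\bar w)=1$. So every component of $\dv h$ dominates $\overline V$, and cuts a nonzero effective divisor on a general $V\times\{y\}$. It follows that there is exactly one component, and that its multiplicity is one.
\end{proof}

Since $f_0$ is dominant, $Z_0:=\dv h_0$ is a prime divisor.

\section{Total geodesy}

\subsection{Bounded symmetric domains of rank one}

Assume the hypotheses of Theorem \ref{main1}. At some point of $U$ all $dF_j$ have rank at least $p$, and a general $p$-plane meets all their kernels trivially. We make it the first coordinate $p$-plane by a unitary change of the coordinates $z$. After shrinking $V$, the vectors $X_1f_j,\ldots,X_pf_j$ are then linearly independent at every point of $V$, for every $j$.

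\begin{lemma}\label{hopf}
For each $j$ there is a point of $V$ at which $|f_j|=1$ and $X_1|f_j|^2\ne0$.
\end{lemma}

\begin{proof}
The regular map $f=f_j$ is nonconstant, hence unbounded, while $|f|<1$ on $s(U')$. As $V$ is connected, the set $\{|f|<1\}$ has a boundary point $x_0\in V$. Let $\varphi_t$, $|t|<\epsilon$, be the holomorphic flow of $X_1$ near $x_0$. For $x$ near $x_0$, the function $\psi_x(t)=|f(\varphi_tx)|^2$ is strictly subharmonic, because $X_1f\ne0$. Since $\psi_{x_0}(0)=1$, we have $\psi_{x_0}(t_0)>1$ for some $t_0$. Choose $x$ near $x_0$ with $\psi_x(0)<1<\psi_x(t_0)$. The largest disc centered at $0$ on which $\psi_x<1$ has a boundary point $t_1$ with $\psi_x(t_1)=1$. By Hopf's lemma, $\p_t\psi_x(t_1)\neq0$. The point $\varphi_{t_1}x$ is as required.
\end{proof}

Let $\Phi(h)$ be the upper left $p\times p$ minor of $H(h)$. Given a function $\rho$, form the matrix $B=(-X_a\overline X_b\rho)$, the column $v=(X_a\rho)$ and the row $v'=(\overline X_b\rho)$, with $a,b\le p$. The upper left block of $H(\rho)$ is $\rho^{-1}B+\rho^{-2}vv'$. Since $vv'$ has rank at most one,
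\begin{equation}\label{levi}
\rho^{p+1}\Phi(\rho)=\rho\det B+L(\rho),\qquad L(\rho):=v'\adj(B)\,v.
\end{equation}
Here $\adj$ is the adjugate, which equals $1$ when $p=1$.

\begin{lemma}\label{count}
One has $\lambda=m$.
\end{lemma}

\begin{proof}
Fix $j\ge1$, let $x$ be the point given by Lemma \ref{hopf}, and put $\rho=h_j$. At $(x,x)$ we have $\rho=0$, $v\ne0$ and $v'=v^*$, and $B$ is the positive definite Gram matrix of $X_1f_j,\ldots,X_pf_j$. So a unique component $Z$ of $\dv h_j$ passes through $(x,x)$, and its multiplicity is one. Also $L(\rho)(x,x)>0$, so $L(\rho)\not\equiv0$ on $Z$.

Let $k_i=\ord_Zh_i\ge0$ for $0\le i\le m$; thus $k_j=1$. Near a general point of $Z$, $h_i$ is $\rho^{k_i}$ times a unit. There the upper left block of $H(h_i)$ is
$$\rho^{-1}(k_iB+\rho R_i)+k_i\rho^{-2}vv'$$
with $R_i$ regular. Expanding its determinant as in (\ref{levi}) gives
$$\rho^{p+1}\Phi(h_i)\big|_Z=k_i^p\,L(\rho)\big|_Z .$$
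Lemma \ref{identity} now yields
\begin{equation}\label{orders}
\lambda k_0^p=k_1^p+\cdots+k_m^p .
\end{equation}
The right side is positive, so $k_0>0$. Since $\dv h_0=Z_0$ is prime, $Z=Z_0$ and $k_0=1$. In particular $\ord_{Z_0}h_j=1$. This holds for every $j$, and (\ref{orders}) becomes $\lambda=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix any point of $U$ and any tangent $p$-plane there. Composing with automorphisms, we may assume that the point is $0$, that the plane is $\CC^p\times\{0\}$, and that $F_j(0)=0$ for all $j$. For $t\in\CC^p$ near $0$, put
$$G_j(t)=F_j(t,0),\qquad \xi_j=\p_1G_j\wedge\cdots\wedge\p_pG_j,\qquad B_j=\big(\langle\p_aG_j,\p_bG_j\rangle\big)_{a,b\le p}.$$
Apply (\ref{levi}), with $\p/\p t_a$ in place of $X_a$, to $\rho=1-|G_j|^2$. The Gram determinant formula gives $\det B_j=|\xi_j|^2$ and $|G_j\wedge\xi_j|^2=|G_j|^2|\xi_j|^2-L(\rho)$. As $\lambda=m$, the restriction of (\ref{preserving}) to $\CC^p\times\{0\}$ reads
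$$\frac{m}{(1-|t|^2)^{p+1}}=\sum_{j=1}^m\frac{|\xi_j|^2-|G_j\wedge\xi_j|^2}{(1-|G_j|^2)^{p+1}}.$$
Since $G_j=\sum_at_a\p_aG_j+O(|t|^2)$, we have $|G_j\wedge\xi_j|^2=O(|t|^4)$. Hence
\begin{equation}\label{taylor}
m\big(1+(p+1)|t|^2\big)=\sum_{j=1}^m|\xi_j|^2\big(1+(p+1)|G_j|^2\big)+O(|t|^4).
\end{equation}

Let $\delta_j=\det B_j(0)\ge0$. Setting $t=0$ gives $\sum_j\delta_j=m$. Now apply $\Delta=\sum_a\p_a\bar\p_a$ to (\ref{taylor}) at $0$, drop the nonnegative terms $\Delta|\xi_j|^2$, and divide by $p+1$. This gives the first inequality in
$$mp\ \ge\ \sum_{j=1}^m\delta_j\tr B_j(0)\ \ge\ p\sum_{j=1}^m\delta_j^{1+1/p}\ \ge\ mp .$$
The second is the arithmetic-geometric mean inequality for the eigenvalues of $B_j(0)$, and the third is Jensen's inequality. Equality in the third forces $\delta_j=1$ for all $j$. Equality in the second then forces $B_j(0)=I$. The point and the plane were arbitrary, so $F_j^*\omega_{\BB^{N_j}}=\omega_{\BB^n}$ on $U$.

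Keep the normalization $F_j(0)=0$. The function $\log(1-|F_j|^2)-\log(1-|z|^2)$ is pluriharmonic, and its Taylor series at $0$ has no purely holomorphic or antiholomorphic terms. So it vanishes, and $|F_j(z)|^2=|z|^2$. Comparing terms of bidegree $(k,k)$ for each $k$ shows that $F_j$ is a linear isometry, which proves the theorem.
\end{proof}

\subsection{Bounded symmetric domains of arbitrary rank}

\begin{proof}[Proof of Theorem \ref{main2}]
Every $f_j$ is now dominant. By Lemma \ref{prime}, every $Z_j=\dv h_j$ is prime. By (\ref{KE}) and (\ref{jet}), $\det H(h_0)=c\,h_0^{-\kappa}$. The determinant of $\wedge^pH(h_0)$ is the $\binom{n-1}{p-1}$-th power of this function, so some entry of $\wedge^pH(h_0)$ has a pole along $Z_0$. The entries of $\wedge^pH(h_j)$ are regular outside $Z_j$. Lemma \ref{identity} therefore forces $Z_j=Z_0$ for some $j\ge1$.

For this $j$, the quotient $h_j/h_0$ has neither zeros nor poles on the smooth variety $V\times\overline V$. By Theorem \ref{units} it equals $a(x)\overline{b(y)}$, with $a,b$ regular and nowhere zero on $V$. Thus
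$$h_D\big(F_j(z),\overline{F_j(z)}\big)=h_D(z,\bar z)\,a(s(z))\,\overline{b(s(z))}\qquad\text{on }U'.$$
Applying $\p\bar\p\log$ gives $F_j^*\omega_D=\omega_D$. A local isometry of a complete, simply connected, real analytic Riemannian manifold extends to a global one \cite[Chapter VI, \S6]{KN}. Here the extension is holomorphic by analytic continuation, so $F_j$ extends to an automorphism of $D$.

We finish by induction on $m$, as in \cite{Y1}. We have $(\lambda-1)\omega_D^p=\sum_{i\ne j}F_i^*\omega_D^p$. If $m=1$, then $\lambda=1$. If $m>1$, the right side is positive at some point, so $\lambda-1>0$ and the induction hypothesis applies to the remaining maps.
\end{proof}

\begin{remark}
{\rm Lemma \ref{prime} fails for $n=1$: the function $1-x^2\bar y^2$ is reducible. So do Theorems \ref{main1} and \ref{main2}, as Mok's root embeddings of the disc into polydiscs show \cite{Mo3}.}
\end{remark}

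\begin{remark}
{\rm The proof of Theorem \ref{main2} is unchanged if the terms of (\ref{preserving}) carry positive weights, or if $\omega_D$ is replaced by the form $\sqrt{-1}\,\p\bar\p\log h_D(z,-\bar z)$ of the compact dual. For $p=n\ge2$ this recovers the rigidity theorem of Fang-Huang-Xiao \cite{FHX} for volume-preserving maps of full rank.}
\end{remark}

\end{document}
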